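\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
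\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\begin{document}
\title[Reduced DT invariants and monodromy]{Reduced Donaldson--Thomas invariants, monodromy and hook lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oberdieck and Shen determined the reduced Donaldson--Thomas invariants of $\mathrm{K3}\times E$ in all multiples of the class of $E$, by wall-crossing in an equivariant Hall algebra. We give a direct proof. By a theorem of A'Campo on monodromy, the Behrend function is $(-1)^n$ at every torus fixed subscheme of $\BC^2\times E$ with Euler characteristic $n$. The invariants then count hooks of partitions. The same argument gives their formula for abelian threefolds and their DT/PT correspondence in these classes.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

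\section{Introduction}
\subsection{Actions of weight one}
We compute Donaldson--Thomas (DT) invariants using a $\BC^*$-action which rescales the Calabi--Yau form. Suppose that a function $f$ has weight one for a $\BC^*$-action, and that $u$ is a fixed critical point. The unit circle trivializes the Milnor fibration of $f$ at $u$. The Euler characteristic of the Milnor fiber is therefore the Lefschetz number of the monodromy, which vanishes by a theorem of A'Campo. So the Behrend function of $\Crit(f)$ at $u$ is a sign.

The fixed point need not be isolated. This matters for the threefold $\BC^2\times E$, with $E$ an elliptic curve, where the embedded points of a torus fixed subscheme move freely along $E$. Once the sign is known, the invariants below can be found by stratifying the Hilbert scheme and counting.

\subsection{Reduced Donaldson--Thomas invariants}
Let $X$ be a Calabi--Yau threefold. We write $\Hilb^n(X,\beta)$ for the Hilbert scheme of proper subschemes $Z\subset X$ of dimension at most one with $[Z]=\beta$ and $\chi(\CO_Z)=n$. Suppose an abelian variety $A$ acts on $X$, and has finite stabilizers on $\Hilb^n(X,\beta)$. The reduced DT invariant \cite{Gul,Bryan} is the orbifold Euler characteristic of the quotient stack, weighted by the Behrend function $\nu$ of that stack \cite{B}:
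\[
\DT^{\red}_{n,\beta}=e\big(\Hilb^n(X,\beta)/A,\ \nu\big).
\]

\subsection{Reduced DT invariants for $\mathrm{K3}\times E$}
Take $X=S\times E$ with $S$ a projective K3 surface, and take $A=E$. Denote by $(0,d)$ the class $d\,[\{s\}\times E]$. Put
\begin{gather*}
\sP(t)=\prod_{m\geq1}\frac{1}{1-t^m},\\
\wp(p,t)=\frac1{12}+\frac{p}{(1-p)^2}+\sum_{d\geq1}\sum_{k|d}k\,(p^k-2+p^{-k})\,t^d,
\end{gather*}
and let $\mathsf{m}(d,\ell)$ be the coefficient of $p^\ell t^d$ in $-24\,\wp(p,t)\,\sP(t)^{24}$. Our aim is a short proof of the main theorem of \cite{OS}, a case of the multiple cover formula of \cite{OP}.

\begin{thm}[Oberdieck--Shen]\label{thm:K3}
For every $d\geq0$,
\[
\exp\Big(\sum_{n\geq1}\DT^{\red}_{n,(0,d)}(-p)^n\Big)=\prod_{\ell\geq1}(1-p^\ell)^{-\mathsf{m}(d,\ell)}.
\]
\end{thm}

\subsection{Reduced DT invariants for abelian threefolds}
Take $X=A$ to be an abelian threefold. For $n>0$ the reduced invariants are unchanged under deformation, and so are indexed by the type $(d_1,d_2,d_3)$ of the curve class \cite{Gul,BOPY}. The type $(0,0,d)$ is represented by the class $(0,d)$ on $S\times E$, where $S$ is an abelian surface.

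\begin{thm}[Oberdieck--Shen]\label{thm:ab}
For $n>0$ and $d\geq0$,
\[
\DT^{\red}_{n,(0,0,d)}=\frac{(-1)^{n-1}}{n}\sum_{\ell\mid\gcd(n,d)}\ell^2 .
\]
\end{thm}

\subsection{Reduced DT/PT correspondence}
Using the moduli space of stable pairs \cite{PT} in place of the Hilbert scheme gives invariants $\PT^{\red}_{n,\beta}$. Let $\mathsf{M}(q)=\prod_{\ell\geq1}(1-q^\ell)^{-\ell}$ and $\sum_d a_dt^d=\sP(t)^{24}$.

\begin{thm}[Oberdieck--Shen]\label{thm:PT}
On $\mathrm{K3}\times E$, for every $d\geq 0$,
\[
\sum_{n\geq1}\big(\DT^{\red}_{n,(0,d)}-\PT^{\red}_{n,(0,d)}\big)q^n=-24\,a_d\log\mathsf{M}(-q).
\]
On an abelian threefold, $\DT^{\red}_{n,(0,0,d)}=\PT^{\red}_{n,(0,0,d)}$ for $n,d>0$.
\end{thm}

The correspondence in \cite[Thm.~3]{OS} also includes the equality $\DT^{\red}=\PT^{\red}$ for classes with non-zero K3 component. That is an earlier result of Oberdieck \cite{O}, and we do not reprove it.

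\subsection{Relation to other work}
(1) The only other proof of Theorem~\ref{thm:K3} that we know is the one in \cite{OS}. It constructs an equivariant motivic Hall algebra and an integration map to the dual numbers. It then uses the Behrend function identities, Joyce's no pole theorem, Toda's wall-crossing formula, Fourier--Mukai transforms along $E$, and a separate calculation for $d=0$. We need none of these. Our inputs are the symmetric obstruction theory of the Hilbert scheme, the facts in Section~\ref{sec:prelim}, and Stanley's hook formula. The recent work \cite{OP2} on multiple cover formulas concerns non-zero classes on the surface.

\noindent(2) Stratification followed by torus localization is the method of Bryan and Kool \cite{Bryan,BK}. It gives unweighted Euler characteristics, and those papers pass to DT invariants by means of a conjecture on the Behrend function \cite[Conj.~21]{BK}. This route to Theorems~\ref{thm:K3} and~\ref{thm:ab} is suggested in \cite{OS}, where the Behrend weights are named as the obstacle. Theorem~\ref{thm:sign} below supplies the weights.

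\noindent(3) Actions of weight one have been used before to evaluate Behrend functions. Jiang and Thomas \cite[Sec.~5]{JT}, following Maulik, treat the zero section of a $(-1)$-shifted cotangent bundle. Closest to our argument is Jiang \cite[Sec.~5]{J}, who bounds the order of the monodromy by the weight of the potential, and so recovers the Behrend function at monomial ideals in $\Hilb^n(\BC^3)$. There the potential is explicit. We obtain one from the obstruction theory, by adapting the local model of Behrend and Fantechi \cite{BF}. Parity statements like Lemma~\ref{lem:parity} appear in \cite{MNOP,RS}.

\noindent(4) The combinatorics is known. The fixed loci are described in \cite{Mon}, formula \eqref{eq:vertex} is the one-leg vertex of \cite{ORV}, and Lemma~\ref{lem:hooks} goes back to Bessenrodt \cite{Bes} and Bacher--Manivel \cite{BM}. We include the short proofs.

\subsection{Plan of the paper}
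Section~\ref{sec:sign} computes the Behrend function at the torus fixed subschemes of $\BC^2\times E$, and Section~\ref{sec:count} counts them. The three theorems are deduced in Section~\ref{sec:global}.

\subsection{Conventions}\label{sec:conv}
Schemes are of finite type over $\BC$, and $\BN=\{0,1,2,\dots\}$. Let $A$ act on a variety $W$ with finite stabilizers, and let $\varphi$ be an invariant constructible function. Then $e(W/A,\varphi)$ is the integral of $\varphi/|\mathrm{Stab}|$ over the orbit space with respect to Euler characteristic. We use two standard rules. First, such integrals can be computed fiber by fiber along a constructible map. Second, if a torus or an elliptic curve acts on $W$, commuting with $A$ and preserving $\varphi$, then only the $A$-orbits that it preserves contribute. A torus fixes such an orbit pointwise, since every map from a torus to an abelian variety is constant.

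\section{The Behrend function at fixed points}\label{sec:sign}
\subsection{Overview}
Let $Y=\BC^2\times E$, with coordinates $x,y$ on $\BC^2$. We write $\Hilb^n(Y,d)$ for the Hilbert scheme in class $d\,[\{0\}\times E]$. In this section $\BC^*$ acts on $Y$ by scaling $x$ alone.

\begin{thm}\label{thm:sign}
The Behrend function of $\Hilb^n(Y,d)$ equals $(-1)^n$ at every $\BC^*$-fixed point.
\end{thm}

The restriction to fixed points cannot be dropped, even for $d=0$ \cite{JKS}.

\subsection{Preliminaries}\label{sec:prelim}
We quote three facts. Here $\nu_M$ is the Behrend function of a scheme or Deligne--Mumford stack $M$.
\begin{enumerate}
\item[(a)] The Behrend function is multiplicative on products, and $\nu_M=(-1)^r g^*\nu_N$ if $g\colon M\to N$ is smooth of relative dimension $r$ \cite[Sec.~1.2]{B}. In particular it is \'etale local. By Artin approximation \cite[Cor.~2.6]{Ar}, its value at a point of a scheme depends only on the complete local ring.
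\item[(b)] Let $f$ be a non-constant regular function on a smooth variety $U$, let $u\in M=\Crit(f)$, and let $\mathrm{MF}_u$ be the Milnor fiber of $f$ at $u$. Then $\nu_M(u)=(-1)^{\dim U}(1-e(\mathrm{MF}_u))$ \cite[Sec.~1.2]{B}.
\item[(c)] (A'Campo \cite{AC}) In the situation of (b), the monodromy on $H^*(\mathrm{MF}_u)$ has Lefschetz number zero. The critical point need not be isolated.
\end{enumerate}

\subsection{Homogeneous potentials}
Let $M$ be an affine scheme with a $\BC^*$-action, and let $\phi\colon\BE\to\BL_M$ be an equivariant perfect obstruction theory, where $\BL_M$ is the truncated cotangent complex. We call it \emph{symmetric of weight one} if there are a character $\kappa$ of weight $\pm1$ and an equivariant isomorphism
\[
\theta\colon\BE\to\BE^\vee[1]\otimes\kappa
\]
which is equal to its own transpose.

\begin{prop}\label{prop:weightone}
If $M$ has such an obstruction theory, then at every fixed point $u$ we have $\nu_M(u)=(-1)^{\dim T_uM}$.
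\end{prop}

\begin{proof}
We shrink freely to invariant affine neighborhoods of $u$.

\smallskip\noindent\textbf{Step 1: a one-form.}
This step is the argument of \cite[Sec.~2]{BF}, with the twist by $\kappa$ added. Embed $M$ equivariantly in a representation. Choose homogeneous equations of $M$ whose differentials at $u$ form a basis of the annihilator of $T_uM$. Near $u$ they cut out a smooth invariant variety $U\supset M$ with $T_uU=T_uM$. Let $J$ and $\Fm$ be the ideals of $M$ and $u$ in $U$. Then $J\subset\Fm^2$ and $\BL_M=[J/J^2\to\Omega_U|_M]$.

Represent $\BE$ by a map $\alpha\colon\CE_1\to\CE_0$ of graded free modules with $\alpha(u)=0$. As these modules are projective, $\phi$ and $\theta$ are given by equivariant chain maps. After averaging $\theta$ with its transpose we have $\theta_0=\theta_1^\vee$. The differentials of all three complexes vanish at $u$, so $\phi_0$, $\theta_0$ and $\theta_1$ are isomorphisms near $u$. Use them to identify
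\[
\CE_0=\Omega_U|_M,\qquad \CE_1=T_U|_M\otimes\kappa .
\]
Then $\alpha$ is symmetric, because $\theta$ is a chain map. Since $\phi$ is an obstruction theory, $\phi_1\colon\CE_1\to J/J^2$ is surjective, and $\dd\circ\phi_1=\alpha$.

Lift $\phi_1$ to an equivariant map $T_U\otimes\kappa\to J$. This is a one-form $\omega=\sum_i\omega_i\,\dd x_i$ on $U$ of weight $w=\pm1$. Its coefficients generate $J$ near $u$. The symmetry of $\alpha$ says $\partial_i\omega_j\equiv\partial_j\omega_i$ modulo $J$, that is, $\dd\omega\in J\,\Omega^2_U$.

\smallskip\noindent\textbf{Step 2: a potential.}
Let $v$ be the vector field generating the action. The function $f=\iota_v\omega$ has weight $w$. Since $v(u)=0$, Cartan's formula gives
\[
\dd f=w\,\omega-\iota_v\dd\omega\equiv w\,\omega\pmod{\Fm J\,\Omega_U}.
\]
By Nakayama's lemma the partial derivatives of $f$ generate $J$ near $u$. Thus $M=\Crit(f)$ near $u$.

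\smallskip\noindent\textbf{Step 3: the monodromy.}
If $f=0$, then $M=U$ is smooth and we are done. Otherwise choose homogeneous local coordinates centered at $u$, so that the unit circle in $\BC^*$ preserves small balls. Since $f(\zeta\cdot z)=\zeta^{\pm1}f(z)$, the circle action lifts one full turn of the base of the Milnor fibration. At the end of that turn it is the identity, so the monodromy is trivial. Now (c) gives $e(\mathrm{MF}_u)=0$, and (b) gives $\nu_M(u)=(-1)^{\dim U}$.
\end{proof}

\subsection{The obstruction theory}\label{sec:obs}
Let $\overline Y=\BP^2\times E$ and $M=\Hilb^n(Y,d)$. Then $M$ is the open part of a moduli space of ideal sheaves on $\overline Y$ where the subscheme avoids $\overline Y\setminus Y$. Let $\CI$ be the universal ideal sheaf and $\pi\colon\overline Y\times M\to M$ the projection. The DT obstruction theory is
\begin{equation}\label{eq:obs}
\BE=R\pi_*\big(R\mathcal{H}om(\CI,\CI)_0\otimes K_{\overline Y}\big)[2]\longrightarrow\BL_M ,
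\end{equation}
where the subscript denotes the trace-free part. It is $\BC^*$-equivariant \cite{MNOP,Ric}.

Let $\partial_z$ be a non-zero vector field on $E$. Contraction with $\partial_x\wedge\partial_y\wedge\partial_z$ is a map $K_{\overline Y}\to\CO_{\overline Y}$ which is an isomorphism over $Y$. By \cite[Sec.~1.5]{BF}, composing this map with Serre duality gives an isomorphism $\BE\to\BE^\vee[1]$ equal to its transpose. Serre duality is equivariant, and $\partial_x\wedge\partial_y\wedge\partial_z$ has weight $\pm1$. Hence \eqref{eq:obs} is symmetric of weight one.

In particular, let $Z$ be a fixed point with ideal sheaf $I$ on $\overline Y$. The only non-zero trace-free Ext groups of $I$ are
\begin{equation}\label{eq:ext}
\Ext^1(I,I)_0=T_ZM,\qquad \Ext^2(I,I)_0=(T_ZM)^\vee\otimes\kappa^{\pm1}.
\end{equation}

\begin{lemma}\label{lem:parity}
At a fixed point $Z$ we have $\dim T_ZM\equiv n\pmod 2$.
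\end{lemma}

\begin{proof}
Let $\sigma=-1\in\BC^*$. For equivariant sheaves on $\overline Y$ put
\[
\chi_\sigma(\CF,\CG)=\sum_i(-1)^i\tr\big(\sigma\,|\Ext^i(\CF,\CG)\big).
\]
Since $\sigma$ acts on $\kappa$ by $-1$, \eqref{eq:ext} gives
\begin{align*}
2\tr(\sigma\,|\,T_ZM)&=\chi_\sigma(\CO,\CO)-\chi_\sigma(I,I)\\
&=\chi_\sigma(\CO,\CO_Z)+\chi_\sigma(\CO_Z,\CO)-\chi_\sigma(\CO_Z,\CO_Z).
\end{align*}
In the last line the first two terms are equal by Serre duality, as the sign $(-1)^3$ cancels the sign from $\kappa$.

The third term vanishes. To see this, let $Z_c$ be the translate of $Z$ under $y\mapsto y+c$, which is again $\sigma$-invariant. The number $\chi_\sigma(\CO_Z,\CO_{Z_c})$ does not depend on $c$, because it is the difference of the ranks of the two $\sigma$-eigensummands of a perfect complex on the $c$-line. For general $c$ it is zero, since $Z$ and $Z_c$ are disjoint.

Therefore $\tr(\sigma\,|\,T_ZM)=\chi_\sigma(\CO,\CO_Z)$. The trace of an involution is congruent to the dimension modulo $2$, so $\dim T_ZM\equiv\chi(\CO_Z)$.
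\end{proof}

\subsection{Proof of Theorem~\ref{thm:sign}}
The Hilbert scheme has an equivariant ample line bundle, so each fixed point has an invariant affine neighborhood. Apply Proposition~\ref{prop:weightone} to \eqref{eq:obs} on this neighborhood, and use Lemma~\ref{lem:parity}. \qed

\section{Counting fixed subschemes}\label{sec:count}
\subsection{Overview}
Let $F_{n,d}\subset\Hilb^n(Y,d)$ be the closed subset of subschemes supported on $\{0\}\times E$. It has commuting actions of $E$ and of the torus $\BT=(\BC^*)^2$ which scales $x$ and $y$. For $n>0$ the stabilizers in $E$ are finite. Indeed, a translation that fixes $Z$ also fixes the determinant of the pushforward of $\CO_Z$ to $E$, which has degree $n$. Define
\[
\sL(p,t)=\sum_{n\geq1,\ d\geq0}e\big(F_{n,d}^{\BT}/E\big)\,p^nt^d .
\]

\begin{prop}\label{prop:local}
We have
\[
\sL(p,t)=-\sP(t)\sum_{\ell\geq1}\frac{\ell}{1-t^\ell}\log(1-p^\ell).
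\]
Moreover, $F^{\BT}_{0,d}$ is a finite set indexed by the partitions of $d$.
\end{prop}

\subsection{Hooks}
We view a partition $\lambda$ as a Young diagram in the corner of the quadrant $\BN^2$. The hook of a cell $c\in\lambda$ consists of $c$ and the cells of $\lambda$ directly above it or to its right. The hook of a cell $c\notin\lambda$ consists of $c$ and the cells of $\BN^2\setminus\lambda$ directly below it or to its left. In both cases $h(c)$ is the size of the hook. Let $\inn_\ell(\lambda)$ and $\out_\ell(\lambda)$ be the numbers of cells with $h(c)=\ell$ inside and outside $\lambda$.

\begin{lemma}\label{lem:hooks}
For every $\ell\geq1$,
\[
\sum_\lambda\out_\ell(\lambda)\,t^{|\lambda|}=\frac{\ell\,\sP(t)}{1-t^\ell},\qquad
\sum_\lambda\inn_\ell(\lambda)\,t^{|\lambda|}=\frac{\ell\,t^\ell\,\sP(t)}{1-t^\ell}.
\]
\end{lemma}

\begin{proof}
Read the boundary of the region $\BN^2\setminus\lambda$ as a doubly infinite word in the steps $D$ (down) and $R$ (right). It begins with $\cdots DDD$ and ends with $RRR\cdots$. Each row gives one $D$ and each column gives one $R$, so a cell of $\BN^2$ is a pair consisting of a $D$ and an $R$. The cell lies in $\lambda$ exactly when the $R$ comes first. In either case its hook length is the distance between the two letters.

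Split the word into $\ell$ subwords according to position modulo $\ell$. In each subword, $DR$ occurs once more than $RD$ as a pair of adjacent letters. Hence
\[
\out_\ell(\lambda)-\inn_\ell(\lambda)=\ell .
\]
Exchanging a $D$ with an $R$ that lies $\ell$ places after it adds $\ell$ cells to $\lambda$, and turns an outer hook of length $\ell$ into an inner one. This operation is reversible, so
\[
\sum_\lambda\inn_\ell(\lambda)\,t^{|\lambda|}=t^\ell\sum_\lambda\out_\ell(\lambda)\,t^{|\lambda|}.
\]
The lemma follows from these two equations and $\sum_\lambda t^{|\lambda|}=\sP(t)$.
\end{proof}

A reverse plane partition of shape $\mu$ is a function $\mu\to\BN$ which weakly increases in both coordinates. Its size is the sum of its values. Stanley's formula \cite[Thm.~7.22.1]{St} states that their generating series by size is
\begin{equation}\label{eq:stanley}
\prod_{c\in\mu}(1-p^{h(c)})^{-1}.
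\end{equation}
A \emph{$\lambda$-label} is a finitely supported function $\BN^2\setminus\lambda\to\BN$ which weakly decreases in both coordinates. Let $\sV_\lambda(p)$ count $\lambda$-labels by size. The complement of $\lambda$ in a large square becomes a Young diagram after a half turn. Labels supported in the square become its reverse plane partitions, and outer hooks become its hooks. Letting the square grow, we obtain from \eqref{eq:stanley}
\begin{equation}\label{eq:vertex}
\sV_\lambda(p)=\prod_{\ell\geq1}(1-p^\ell)^{-\out_\ell(\lambda)}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:local}}
The ideal of a point of $F_{n,d}^{\BT}$ has the form
\[
\bigoplus_{(i,j)\in\BN^2}x^iy^jI_{ij}\subset\CO_E[x,y],
\]
where the ideals $I_{ij}\subset\CO_E$ increase with $i$ and $j$, and almost all equal $\CO_E$. The cells with $I_{ij}=0$ form a partition $\lambda$ of $d$. At the other cells $I_{ij}=\CO_E(-D_{ij})$ for an effective divisor $D_{ij}$. Since $\chi(\CO_E)=0$, we have $n=\sum\deg D_{ij}$.

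At each point of $E$ the multiplicities of the $D_{ij}$ form a $\lambda$-label. A fixed subscheme is therefore the same as a partition $\lambda$ together with finitely many distinct points of $E$ carrying non-zero $\lambda$-labels of total size $n$. For $n=0$ there are no such points, which proves the last claim.

Let $\Conf_k(E)$ be the space of ordered $k$-tuples of distinct points. Translating the first point to the origin gives
\[
e\big(\Conf_k(E)/E\big)=e\big(\Conf_{k-1}(E\setminus\{0\})\big)=(-1)^{k-1}(k-1)!\,.
\]
Forgetting the order of $k$ labeled points divides the orbifold Euler characteristic by $k!$. Hence
\begin{equation}\label{eq:log}
\sL(p,t)=\sum_\lambda t^{|\lambda|}\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\big(\sV_\lambda(p)-1\big)^k
=\sum_\lambda t^{|\lambda|}\log\sV_\lambda(p).
\end{equation}
Now insert \eqref{eq:vertex} and apply Lemma~\ref{lem:hooks}. \qed

\section{Reduced DT invariants of $S\times E$}\label{sec:global}
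\subsection{Overview}
Let $S$ be a K3 or abelian surface, let $n>0$, and put
\[
H=H_{n,d}=\Hilb^n(S\times E,(0,d)).
\]
The group $A$ is $E$ in the first case and $S\times E$ in the second. Each $Z\in H$ has finite non-empty image in $S$. Together with the determinant argument of Section~\ref{sec:count}, this shows that $A$ has finite stabilizers. As $\dim A$ is odd, fact (a) gives
\begin{equation}\label{eq:minus}
\DT^{\red}_{n,(0,d)}=-e(H/A,\nu_H).
\end{equation}
We evaluate the right side by stratifying according to the support in $S$.

\subsection{Stratification}
Write $Z\in H$ as the disjoint union of its parts $Z_s$ supported on the curves $\{s\}\times E$. Let $d_s$ and $n_s=\chi(\CO_{Z_s})$ be the rank and degree of the pushforward of $\CO_{Z_s}$ to $E$. This pushforward is a quotient of the trivial bundle $(\CO_S/\Fm_s^N)\otimes\CO_E$ for large $N$, so $n_s\geq0$. We obtain an $E$-invariant map
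\[
\rho\colon H\to\Sym^nS\times\Sym^dS,\qquad Z\mapsto\Big(\sum_sn_s\,s,\ \sum_sd_s\,s\Big).
\]
It is constructible, since the $Z_s$ form flat families over finite covers of suitable strata of $H$. Let $\mathsf{p}(d)$ be the number of partitions of $d$.

\begin{lemma}\label{lem:fiber}
Let $b=(\sum_{i=0}^r n_is_i,\ \sum_{i=0}^r d_is_i)$, where the $s_i$ are distinct and $n_0>0$. Then
\[
e\big(\rho^{-1}(b)/E,\nu_H\big)=
\begin{cases}
(-1)^n\,e\big(F^{\BT}_{n,d_0}/E\big)\prod_{i\geq1}\mathsf{p}(d_i)&\text{if }n_0=n,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Formal coordinates at $s_i$ identify the formal neighborhood of $\{s_i\}\times E$ with that of $\{0\}\times E$ in $Y$. This gives an $E$-equivariant bijective morphism
\[
\prod_iF_{n_i,d_i}\to\rho^{-1}(b).
\]
A deformation of $Z$ over an Artin ring is a collection of deformations of the $Z_{s_i}$, each inside its formal neighborhood. So $H$ and $\prod_i\Hilb^{n_i}(Y,d_i)$ have isomorphic complete local rings at corresponding points. By fact (a), $\nu_H$ pulls back to the product of the Behrend functions of the $\Hilb^{n_i}(Y,d_i)$.

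This product is invariant under the diagonal action of $\BT$. By Theorem~\ref{thm:sign} it equals $(-1)^n$ on the fixed locus. Localization (Section~\ref{sec:conv}) gives
\[
e\big(\rho^{-1}(b)/E,\nu_H\big)=(-1)^n\,e\Big(\Big(\prod_iF^{\BT}_{n_i,d_i}\Big)\Big/E\Big).
\]
If $n_0=n$, the factor with index $i\geq1$ consists of $\mathsf{p}(d_i)$ points fixed by $E$, and we get the first case. Otherwise $n_j>0$ for some $j\geq1$. Let a second copy of $E$ act on the factor with index $0$ alone. The factors with indices $0$ and $j$ both have finite stabilizers, so this action preserves no orbit of the diagonal $E$. Hence the Euler characteristic vanishes.
\end{proof}

For $s_0\in S$, let $H_{n,d}(s_0)$ be the preimage under $\rho$ of $\{ns_0\}\times\Sym^dS$. We integrate Lemma~\ref{lem:fiber} over the distinct points $s_1,\dots,s_r\in S\setminus\{s_0\}$ with their multiplicities $d_i\geq1$. These contribute
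\[
\sum_{r\geq0}\binom{e(S)-1}{r}\big(\sP(t)-1\big)^r=\sP(t)^{e(S)-1}.
\]
Therefore
\begin{equation}\label{eq:pointed}
\sum_{n\geq1,\ d\geq0}e\big(H_{n,d}(s_0)/E,\nu_H\big)(-p)^nt^d=\sP(t)^{e(S)-1}\,\sL(p,t).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:K3}}
By Lemma~\ref{lem:fiber} only the loci $H_{n,d}(s_0)$ contribute to \eqref{eq:minus}. Integrating \eqref{eq:pointed} over $s_0\in S$ multiplies it by $e(S)=24$. With Proposition~\ref{prop:local} we find
\begin{equation}\label{eq:K3}
\sum_{n\geq1,\ d\geq0}\DT^{\red}_{n,(0,d)}(-p)^nt^d
=24\,\sP(t)^{24}\sum_{\ell\geq1}\frac{\ell}{1-t^\ell}\log(1-p^\ell).
\end{equation}
For $\ell\geq1$ the coefficient of $p^\ell$ in $\wp(p,t)$ is $\ell/(1-t^\ell)$. So the coefficient of $t^d$ on the right is $-\sum_{\ell\geq1}\mathsf{m}(d,\ell)\log(1-p^\ell)$. Exponentiating gives the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:ab}}
Now $S$ is abelian. The map $\rho$ induces
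\[
H/A\to(\Sym^nS\times\Sym^dS)/S,
\]
with fibers $\rho^{-1}(b)/E$. Again only the union of the $H_{n,d}(s_0)$ contributes. Translating $s_0$ to the origin identifies its quotient by $A$ with $H_{n,d}(0)/E$. Since $e(S)=0$, formulas \eqref{eq:minus} and \eqref{eq:pointed} give
\begin{equation}\label{eq:ab}
\sum_{n\geq1,\ d\geq0}\DT^{\red}_{n,(0,0,d)}(-p)^nt^d=\sum_{\ell\geq1}\frac{\ell}{1-t^\ell}\log(1-p^\ell).
\end{equation}
The coefficient of $p^nt^d$ on the right is $-\frac1n\sum_{\ell\mid\gcd(n,d)}\ell^2$. \qed

\subsection{Proof of Theorem~\ref{thm:PT}}
We repeat the argument for stable pairs $\CO\to\CF$, with $\CF$ in place of $\CO_Z$ and the complex $[\CO\to\CF]$ in place of $I$. The obstruction theory is again \eqref{eq:obs} \cite{PT,HT}. It is equivariant \cite{Ric}, and symmetric of weight one by the same Serre duality. The proof of Lemma~\ref{lem:parity} uses only \eqref{eq:ext} and the relation $[I]=[\CO]-[\CF]$. So Theorem~\ref{thm:sign} holds for pairs. The stratification is also unchanged. Here $n_s\geq0$ because $\CF$ contains the structure sheaf of its support with finite colength.

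It remains to find the fixed points. Push a $\BT$-fixed pair forward to $E$ and decompose it by weight. The weight spaces are torsion free by purity, and they agree generically with those of the image of $\CO$. Hence
\[
\CF=\bigoplus_{(i,j)\in\lambda}x^iy^j\,\CO_E(D_{ij})
\]
for a partition $\lambda$ and effective divisors $D_{ij}$ of total degree $n$. Multiplication by $x$ and $y$ is defined exactly when the $D_{ij}$ weakly increase with $i$ and $j$. The labels are thus the reverse plane partitions of shape $\lambda$.

By \eqref{eq:stanley}, formula \eqref{eq:log} now holds with $\inn_\ell$ in place of $\out_\ell$ in \eqref{eq:vertex}. By Lemma~\ref{lem:hooks}, the PT series are obtained from \eqref{eq:K3} and \eqref{eq:ab} by replacing $\ell/(1-t^\ell)$ with $\ell t^\ell/(1-t^\ell)$. The DT series minus the PT series is therefore $-24\,\sP(t)^{24}\log\mathsf{M}(p)$ for $\mathrm{K3}\times E$, and $-\log\mathsf{M}(p)$ for abelian threefolds. Setting $q=-p$ gives both claims. \qed

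\end{document}
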